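\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\edyn}{\varepsilon_{\mathrm{dyn}}}
\newcommand{\ekin}{\varepsilon_{\mathrm{kin}}}
\newcommand{\rHC}{\overline{HC}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Twisting IKKT in arbitrary backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the twists of the IKKT matrix model as BV theories, with no ansatz on the background. A polynomial canonical transformation, independent of $N$, takes every twist with a non-zero dynamical supercharge to a curved Chern--Simons theory in five odd variables, plus decoupled trivial pairs. It follows that the seven orbits of twisting supercharges found by Hahner and Paquette give exactly four theories. Three of the five orbits previously realized only at infinite $N$ have backgrounds at every $N$ once an antifield may take a constant value; the other two have none at any finite $N$. One of the four theories is contractible. For each of the other three, the twisting backgrounds and the open strings between them form the derived category of a Weyl algebra tensored with a polynomial ring. This determines the worldvolume theory in every background, including curved Hermitian branes. We also compute the single-trace operators. The same normal form shows that the BFSS model has exactly three twists with a non-zero dynamical supercharge.
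\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setlength{\parskip}{7pt}

\section{Introduction}

The IKKT matrix model is conjectured to describe type IIB string theory~\cite{IKKT}, and twisted supergravity~\cite{CL} offers a setting in which the two sides can be compared exactly. The twisting supercharges of flat type IIB supergravity were classified in~\cite{H1}. On the matrix side, Hahner and Paquette computed the twists by the sixteen dynamical supercharges~\cite{HP1} and recently included the sixteen kinematical ones~\cite{HP2}. They consider backgrounds in which the bosonic matrices $X^I$ are the only non-vanishing matrix fields and all $[X^I,X^J]$ are multiples of the identity. They find seven orbits of twisting supercharges, five of which require $N=\infty$, and compute the fluctuations around the resulting flat branes.

This leaves open which of the seven orbits give different theories, and what lies outside the ansatz. In this work we answer both questions by computing each twisted theory on its whole field space, before any background is chosen.

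The mechanism has two parts. First, the model twisted by a dynamical supercharge has a grading in which every field has positive degree. The usual perturbative elimination of trivial pairs therefore stops after finitely many steps, and is a polynomial change of variables. Second, the non-linear terms in this change of variables are nested commutators. A kinematical supercharge shifts the fermion by a multiple of the identity, which commutators do not see. The same change of variables therefore works for all thirty-two supercharges.

We now describe the results in the order in which they are derived.

In~\S\ref{sec:class} we show that for every square-zero $Q=(\edyn,\ekin)$ with $\edyn\neq0$, the twisted BV differential takes the form
\begin{equation}\label{eq:intro}
D_Q\alpha=-\alpha^2+v_i\frac{\partial\alpha}{\partial\theta_i}+\Pi ,
\end{equation}
up to decoupled trivial pairs. Here $\alpha$ is a matrix-valued polynomial in five odd variables, $v=\Gamma(\edyn,\edyn)$, and $\Pi=\frac12\Pi^{ij}\theta_i\theta_j$ is minus the two-form part of $\ekin$. The formula is exact in the fields and in $Q$. It has the following consequences, which are collected in Table~\ref{tab:main}.
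\begin{itemize}
\item[---] There are exactly four twisted theories. For pure $\edyn$ the only invariant is the rank $2r\in\{0,2,4\}$ of $\Pi$. For impure $\edyn$ the theory is contractible and independent of $\ekin$.
\item[---] The holomorphic non-isotropic, $\Sp(4)_B$- and $\SU(4)$-twists of~\cite{HP2} have backgrounds at every finite $N$. In these backgrounds the even antifield $\psi^*$ is a multiple of the identity. Only the $\SU(3)$- and $\Sp(4)_A$-twists require infinite matrices.
\end{itemize}

In~\S\ref{sec:survey} we find all backgrounds. For pure $\edyn$ they form the derived category of
\begin{equation}\label{eq:W}
W_\Pi=\C\langle z^1,\dots,z^5\rangle\big/\big([z^i,z^j]-\Pi^{ij}\big),
\end{equation}
and the worldvolume theory on a module $M$ is $\RHom_{W_\Pi}(M,M)$. As an example we obtain four-dimensional BF theory on a Hermitian brane with topology $T^2\times\R^2$. We then compute the single-trace operators and find the divergence-free polyvector fields on $\C^{5-2r}$. Finally we treat the BFSS model~\cite{BFSS}, which was left to future work in~\cite{HP2}. It has three twists, two of which come from the maximal twist of eleven-dimensional supergravity.

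Several ingredients are known. For $v=\Pi=0$, the perturbative version of~\eqref{eq:intro} is the dimensional reduction~\cite{HP1} of a result of Baulieu~\cite{Baulieu} and of Elliott, Safronov and Williams~\cite{ESW}. The two deformation terms appear as the action of residual supersymmetries in~\cite{CL,HP2}, and Costello and Li interpret the bivector as a curvature~\cite[\S7.2]{CL}. Hahner and Paquette show that the impure twists are perturbatively acyclic, and note that the zero-form part of $\ekin$ does not deform the bulk theory. We use the description of super Yang--Mills theory by a free algebra~\cite{MS}, the standard proof of the decomposition theorem for cyclic homotopy algebras~\cite{Kajiura}, and non-homogeneous Koszul duality~\cite{Pos,Floystad}. Our contribution is the exact normal form for all $Q$ and the classifications that follow from it.

\section{The twisted theories of the IKKT model}\label{sec:class}

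We first write the model in a form that does not refer to the size of the matrices. We then derive the normal form and read off the classification. A summary is given in~\S\ref{sec:summary}.

\subsection{The model and its twists}\label{sec:model}
Let $V$ and $S_\pm$ be the vector and spinor representations of $\Spin(10,\C)$. A supercharge $Q=(\edyn,\ekin)\in S_+\oplus S_+$ is square-zero if $\Gamma(\edyn,\ekin)=0$. Throughout, $Q$ is a fixed parameter and is not varied. We put
\begin{equation}
v^I=\edyn\Gamma^I\edyn,\qquad \mu(\eta)=v^I\Gamma_I\eta-2\edyn(\edyn\eta)\quad\text{for }\eta\in S_- .
\end{equation}
A non-zero $\edyn$ is pure if $v=0$ and impure otherwise.

The BV fields are $c,X,\psi,\psi^*,X^*,c^*$. Of these, $X$, $\psi^*$ and $c^*$ are even. The BV action twisted by $\edyn$ is~\cite{HP1,HP2}
\begin{equation}\label{eq:S}
\begin{split}
S\sim\tr\Big(&[X^I,X^J][X_I,X_J]+\psi\Gamma^I[X_I,\psi]+c^*[c,c]+X^*_I[c,X^I]+\psi^*[c,\psi]\\
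&+X_I^*\,\edyn\Gamma^I\psi+\psi^*\Gamma_{IJ}\edyn[X^I,X^J]+c^*v_IX^I+\psi^*\mu(\psi^*)\Big).
\end{split}
\end{equation}
The symbol $\sim$ means that a non-zero constant in front of each term is suppressed; their values will not matter. We take from~\cite{ESW,HP1} the fact that $\{S,S\}=0$ for every $\edyn$. The kinematical supercharge adds $\ekin\tr\psi^*$ to the action.

\subsubsection{The free algebra}
Let $F$ be the free associative superalgebra on the $54$ components of the BV fields, which we call letters. A \emph{Lie polynomial} is a linear combination of letters and their nested graded commutators. Single-trace expressions are cyclic words, that is, elements of $F/[F,F]$. Let $\cH$ be the span of the cyclic words $\tr(\ell\ell')$ with $\ell,\ell'$ Lie polynomials.

Using $\tr([a,b]e)=\tr(a[b,e])$, any chosen letter in an element of $\cH$ can be moved to the front. Hence for $G\in\cH$ the Hamiltonian derivation $\{G,-\}$ of $F$ sends letters to Lie polynomials, and $\cH$ is closed under the antibracket~\cite{Kontsevich}. We have $S\in\cH$. The master equation holds in $\cH$, since it holds for matrices of every size.

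The twisted differential is the derivation
\begin{equation}
D_Q=\{S,-\}+\iota ,
\end{equation}
where $\iota\psi=\ekin\cdot1$ and $\iota$ kills the other letters. We fix conventions so that
\begin{equation}\label{eq:D}
\begin{split}
D_Qc&=-c^2+v_IX^I,\qquad D_QX^I=-[c,X^I]+\edyn\Gamma^I\psi,\\
D_Q\psi&=-[c,\psi]+\Theta\cdot\edyn+\mu(\psi^*)+\ekin .
\end{split}
\end{equation}
Here $\Theta^{IJ}=[X^I,X^J]$ acts by Clifford multiplication and is not assumed to be central. Since $\iota$ takes letters to scalars,
\begin{equation}\label{eq:key}
\iota[\ell,\ell']=0\qquad\text{for all Lie polynomials }\ell,\ell' .
\end{equation}
In particular $D_Q^2$ is the translation of $X$ by $\Gamma(\edyn,\ekin)$, so $D_Q^2=0$ exactly when $Q$ is square-zero.

\subsubsection{Backgrounds and equivalences}
Let $\cA\neq0$ be a unital associative superalgebra, for example the endomorphisms of a vector space of finite or infinite dimension. A \emph{twisting background} in $\cA$ is a homomorphism $\phi:F\to\cA$ with $\phi\circ D_Q=0$. For $N\times N$ matrices this is a critical point of the twisted BV action. The definition uses no trace, so it applies equally at infinite $N$.

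Two twists are \emph{equivalent} if an automorphism of the superalgebra $F$ intertwines their differentials. Such an automorphism is an invertible polynomial field redefinition, the same for all $N$. For every $\cA$ it identifies the backgrounds of the two twists, and the interacting theories of fluctuations around them. All the equivalences we construct also preserve the antibracket.

If $\edyn=0$ and $\ekin\ne0$, then~\eqref{eq:D} shows that there is no background in any purely even algebra. From now on $\edyn\neq0$.

\subsection{A global normal form}\label{sec:nf}
Choose a maximal isotropic subspace $L\subset V$, so that $S_+=\wedge^{\mathrm{even}}L^\vee$. Write $X=(Z^i,\bar Z_i)$, where $Z^i$ multiplies $e_i^\vee\wedge$ in Clifford multiplication. Denote the zero-, two- and four-form parts of $\psi$ by $\chi$, $\psi^{ij}$ and $\rho_i$. As in~\cite{HP2},
\begin{equation}\label{eq:theta1}
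\Theta\cdot1=\tfrac12[Z^i,Z^j]\,e^\vee_i\wedge e_j^\vee-\tfrac12[Z^i,\bar Z_i].
\end{equation}

The non-zero spinors form two $\Spin(10,\C)$-orbits, represented by $1$ and $1+e^\vee_{1234}$~\cite{Igusa}. We may therefore take $\edyn=1+\edyn^{(4)}$. Then $v_IX^I=v_iZ^i$, and $\edyn^{(4)}\mapsto(v_1,\dots,v_5)$ is a linear isomorphism. Until~\S\ref{sec:kin} we treat the $v_i$ as commuting indeterminates.

\subsubsection{Two gradings}
Assign to $(c,X,\psi,\psi^*,X^*,c^*;\edyn)$ the ghost numbers $g$ and mass dimensions $m$ given by
\[
g=(1,0,0,-1,-1,-2;1),\qquad m=(0,1,\tfrac32,\tfrac52,3,4;-\tfrac12).
\]
Let $q$ be the charge under the center of $\mathfrak{gl}(L)\subset\mathfrak{so}(10,\C)$. It is $1$ on $Z$, $-1$ on $\bar Z$, and $k-\frac52$ on the $k$-form part of $\psi$ or $\edyn$. Antifields have the opposite charge. Every term of~\eqref{eq:S} has $(g,m,q)=(0,4,0)$.

Define the \emph{degree} as $g+2m$ and the \emph{weight} as $(5m-q)/4$. Both vanish on the zero-form part of $\edyn$, so both gradings survive when that part is set to one. Thus $S$ has degree $8$ and weight $5$, while the antibracket has degree $-7$ and weight $-5$. We split the letters into two sets $H$ and $K$, as in Table~\ref{tab:deg}. Each set is closed under passing to antifields.

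\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cccccc|cccccc|c}
&\multicolumn{6}{c|}{$H$}&\multicolumn{6}{c|}{$K$}&\\
&$c$&$Z^i$&$\psi^{ij}$&$\psi^*_{ij}$&$Z^*_i$&$c^*$&$\bar Z_i$&$\rho_i$&$\chi$&$\chi^*$&$\rho^{*i}$&$\bar Z^{*i}$&$v_i$\\ \hline
degree&1&2&3&4&5&6&2&3&3&4&4&5&0\\
weight&0&1&2&3&4&5&$\frac32$&$\frac32$&$\frac52$&$\frac52$&$\frac72$&$\frac72$&$-1$
\end{tabular}
\medskip
\caption{Degrees and weights. The parity of a letter is its degree modulo two.}
\label{tab:deg}
\end{table}

Every letter has positive degree, so there are finitely many words of a given degree. The weight then fixes the number of factors of $v$. Hence \emph{there are only finitely many monomials of given degree and weight}.

\subsubsection{Decoupling the trivial pairs}\label{sec:decouple}
A cyclic word with $n$ letters and $p$ factors of $v$ has \emph{order} $n+p-2$. Orders add under the antibracket. The part of $S$ of order zero is
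\begin{equation}
S_0\sim\tr\big(\bar Z^{*i}\rho_i+\chi^*\chi^*\big).
\end{equation}
The derivation $d=\{S_0,-\}$ kills $H$. Up to non-zero constants it acts on $K$ by
\begin{equation}\label{eq:pairs}
\bar Z_i\mapsto\rho_i,\qquad\chi\mapsto\chi^*,\qquad\rho^{*i}\mapsto\bar Z^{*i}.
\end{equation}
Let $h$ be the odd derivation that inverts these arrows and kills the other letters. It preserves $\cH$, and $[d,h]$ counts the letters from $K$. So a $d$-closed element of $\cH[v]$ is $d$-exact in $\cH[v]$ if each of its monomials contains a letter from $K$.

Put $T=S|_{K=0}$. For each letter of $H$, and for $v$, degree minus weight equals one. A monomial of degree $8$ and weight $5$ with no letter from $K$ therefore has $n+p=3$, that is, order one.

We claim that a polynomial canonical transformation takes $S$ to $S_0+T$. Suppose that we have reached
\begin{equation}\label{eq:ind}
S=S_0+T+R_j+(\text{terms of order}>j),
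\end{equation}
where $R_j\in\cH[v]$ has order $j$ and each of its monomials contains a letter from $K$. This holds at the start, with $j=1$. The master equation in order $j$ says that $2\,dR_j$ equals $-\{T,T\}$ if $j=2$, and zero otherwise. Now $d$ preserves the number of letters from $K$, and $\{T,T\}$ has none. Hence $dR_j=0$ in all cases, and $R_j=dG_j$ with $G_j\in\cH[v]$ of order $j$, degree $7$ and weight $5$.

The derivation $\{G_j,-\}$ preserves degree and weight and raises $n+p$ by $j$. By the finiteness noted above, it is locally nilpotent. Its exponential is thus a polynomial automorphism of $F[v]$ with polynomial inverse, and it preserves the antibracket. It changes $S$ by $-dG_j$ plus terms of order greater than $j$. All terms of order at least two contain a letter from $K$, so we obtain~\eqref{eq:ind} for $j+1$. The order is bounded in degree $8$ and weight $5$, so the process stops. This proves the claim.

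We record two properties of the new coordinates $y'$.
\begin{itemize}
\item[---] Each $y'$ is a Lie polynomial in the old letters. The difference $y'-y$ has the degree and weight of $y$, and each of its monomials has $n+p\ge2$. By Table~\ref{tab:deg}, no such monomial exists for $y=c,Z,\bar Z,\psi^{ij}$ or $\chi$. These letters are unchanged.
\item[---] At finite $N$ the transformation preserves the flat measure. Indeed, the divergence of $\{G_j,-\}$ has degree and weight zero, so it is constant. It is also homogeneous with $n+p=j\geq1$, so it vanishes.
\end{itemize}
From now on we drop the primes.

\subsubsection{The remaining fields}
Let $\Lambda=\Lambda^0\oplus\dots\oplus\Lambda^5$ be dual to the span of $H$ and graded by weight, with $\Lambda^k$ of parity $k$. The letters of $H$ form a single odd element $\alpha=\sum_k\alpha_k\in\Lambda\otimes F$. Since $T$ has order one, it consists of a cubic term independent of $v$ and a quadratic term linear in $v$. The equation
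\begin{equation}
\{T,\alpha\}=-\alpha^2+\partial_v\alpha
\end{equation}
therefore defines a graded product on $\Lambda$ and a linear map $\partial_v:\Lambda^k\to\Lambda^{k-1}$. The product is graded commutative because the left side consists of Lie polynomials. The equation $\{T,T\}=0$ says that the product is associative and that $\partial_v$ is a square-zero derivation.

The ghost terms in~\eqref{eq:S} show that $\Lambda^0$ is spanned by a unit and that the product $\Lambda^1\times\Lambda^4\to\Lambda^5$ is a perfect pairing. Let $\theta_i\in\Lambda^1$ be dual to $Z^i$. By~\eqref{eq:theta1}, the products $\theta_i\theta_j$ span $\Lambda^2$. The Yukawa coupling restricts to a non-zero multiple of $\epsilon_{ijklm}\tr\psi^{ij}[Z^k,\psi^{lm}]$, so $\Lambda^2\cdot\Lambda^2\neq0$. Together these give $\theta_1\cdots\theta_5\neq0$.

Every non-zero ideal of an exterior algebra contains its top element. Hence $\C[\theta_1,\dots,\theta_5]\to\Lambda$ is injective, and it is an isomorphism since both sides have dimension $32$. Comparison with~\eqref{eq:D} gives
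\begin{equation}\label{eq:alpha}
\alpha=c+\theta_iZ^i-\tfrac12\theta_i\theta_j\psi^{ij}+\cdots,\qquad\partial_v=v_i\frac{\partial}{\partial\theta_i}.
\end{equation}
The pairing on $\Lambda$ that defines the antibracket is invariant, because $T$ is cyclic. It satisfies $\langle a,b\rangle=\langle1,ab\rangle$ and is therefore a multiple of $\int d^5\theta\,ab$.

\subsubsection{The kinematical supercharge}\label{sec:kin}
Now give $v$ its numerical value and restore $\iota$. By~\eqref{eq:key}, $\iota$ sees only the linear part of a new coordinate. It therefore takes the new $\psi^{ij}$, $\chi$ and $\rho_i$ to scalars and kills all other new coordinates.

The letters $\psi^{ij}$ and $\chi$ are unchanged, so they are sent to $\ekin^{ij}$ and $\ekin^{(0)}$. For square-zero $Q$, the equation $D_Q^2\bar Z_i=0$ gives $\iota\rho_i=0$. The only effect of $\ekin$ on $K$ is thus
\begin{equation}\label{eq:shift}
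D_Q\chi=d\chi+\ekin^{(0)} .
\end{equation}
Since $d\chi$ is a non-zero multiple of $\chi^*$, a constant shift of $\chi^*$ removes the last term. This shift preserves the antibracket and the measure. We have proved the following normal form.

\emph{For every square-zero $Q$ with $\edyn\neq0$, there is a polynomial canonical transformation, with polynomial inverse, after which}
\begin{equation}\label{eq:nf}
D_Q\alpha=-\alpha^2+\partial_v\alpha+\Pi,\qquad D_Q|_K=d,\qquad\Pi=-\tfrac12\ekin^{ij}\theta_i\theta_j .
\end{equation}
\emph{It does not depend on $N$, and at finite $N$ it preserves the flat measure.}

From $D_Q^2\alpha=0$ we get $\partial_v\Pi=0$. At finite $N$, the action for $\alpha$ is proportional to $\int d^5\theta\tr(\frac13\alpha^3-\frac12\alpha\,\partial_v\alpha-\Pi\alpha)$.

\subsection{Classification of twisted theories}

\subsubsection{Pure dynamical supercharges}
If $v=0$, then~\eqref{eq:nf} depends only on $\Pi$. The group $\SL(5,\C)$ fixes $\edyn=1$ and brings $\Pi$ to one of
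\begin{equation}
0,\qquad\theta_1\theta_2,\qquad\theta_1\theta_2+\theta_3\theta_4 .
\end{equation}
We call the resulting theories $\cT_0$, $\cT_1$ and $\cT_2$. For $\cT_r$, the algebra~\eqref{eq:W} is $A_r\otimes\C[z^{2r+1},\dots,z^5]$, where $A_r$ is the Weyl algebra on $r$ Heisenberg pairs.

\subsubsection{Impure dynamical supercharges}\label{sec:impure}
If $v\neq0$, use $\SL(5,\C)$ to arrange $\partial_v=\partial/\partial\theta_5$. Then $\Pi$ does not contain $\theta_5$. Write $\alpha=A+\theta_5B$ with $A,B$ independent of $\theta_5$, and replace $B$ by
\begin{equation}\label{eq:B}
\tilde B=B-A^2+\Pi .
\end{equation}
Equation~\eqref{eq:nf} gives $D_QA=\tilde B$, and hence $D_Q\tilde B=0$. The components of $B$ are the antifields of those of $A$. The substitution~\eqref{eq:B} is the flow of a multiple of $\int d^4\theta\tr(\Pi A-\frac13A^3)$, so it is canonical. It is triangular, so it preserves the measure.

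The theory now consists of $27$ trivial pairs, and $\ekin$ has disappeared. We call this contractible theory $\cT_\emptyset$. In a trivial pair $y\mapsto D_Qy$, a background sets $D_Qy$ to zero, and the gauge transformations shift $y$ arbitrarily. So $\cT_\emptyset$ has exactly one background up to gauge transformations in every $\cA$, and the fluctuations around it are acyclic.

\subsubsection{The four theories are inequivalent}\label{sec:ineq}
Let $\cA$ be purely even. A background of $\cT_r$ has $\alpha=\alpha_1+\alpha_3+\alpha_5$ and $\alpha^2=\Pi$. The part of this equation quadratic in $\theta$ is
\begin{equation}\label{eq:F}
[Z^i,Z^j]=\Pi^{ij}.
\end{equation}
Conversely, any solution of~\eqref{eq:F} gives a background with $\alpha=\theta_iZ^i$. Thus $\cT_r$ has a background in $\cA$ exactly when there is a unital homomorphism $A_r\to\cA$.

There is no such homomorphism $A_r\to\C$ for $r>0$. There is none $A_2\to A_1$ either: it would be injective since $A_2$ is simple, but the Gelfand--Kirillov dimensions are $4$ and $2$. This separates $\cT_1$ and $\cT_2$ from each other and from $\cT_0$ and $\cT_\emptyset$. Finally, for $\cA=\C$ the linearized differential has $32$-dimensional cohomology in every background of $\cT_0$, and none in $\cT_\emptyset$.

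\subsubsection{Backgrounds at finite $N$}
The trace of~\eqref{eq:F} shows that $\cT_1$ and $\cT_2$ have no backgrounds in $N\times N$ matrices, whatever values the antifields take.

The other two theories have backgrounds for $N=1$. In the original variables, the last equation of~\eqref{eq:D} then shows that $\ekin=\mu(\eta)$ for some $\eta\in S_-$. For any $N$, the configuration
\begin{equation}\label{eq:finite}
\psi^*=-\eta\,1_N,\qquad\text{all other fields zero},
\end{equation}
is then a background, because $\psi^*$ enters the remaining equations only through commutators.

This can be checked directly for the $\SU(4)$-twist, where $\edyn=1+e^\vee_{1234}$ and $\ekin=1-e^\vee_{1234}$. Here $v^I\Gamma_I$ is proportional to contraction in the fifth direction. So $\mu(e^\vee_{12345})$ is a combination of $1$ and $e^\vee_{1234}$ in which $1$ has non-zero coefficient. The identity $v^I\Gamma_I\edyn=0$ gives $\Gamma(\edyn,\mu(\eta))=0$, which forces this combination to be a multiple of $\ekin$.

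There is no conflict with the trace argument of~\cite{HP2}, which assumes $\psi^*=0$. That assumption is not preserved by canonical transformations, so the obstruction it produces need not be a property of the twisted theory.

\subsubsection{Summary and comparison with the orbit stratification}\label{sec:summary}
\emph{The square-zero supercharges with $\edyn\neq0$ give exactly four inequivalent twists of the IKKT model. They have backgrounds at finite $N$ if and only if $\edyn$ is impure or $\ekin$ is a multiple of $\edyn$.}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l|l}
Theory&Supercharge&Orbits in~\cite{HP2}&$W_\Pi$&Finite $N$\\ \hline
$\cT_0$&$v=0$, $\Pi=0$&hol.\ iso., hol.\ non-iso.&$\C[z^1,\dots,z^5]$&yes\\
$\cT_1$&$v=0$, $\Pi$ of rank 2&$\SU(3)$&$A_1\otimes\C[z^3,z^4,z^5]$&no\\
$\cT_2$&$v=0$, $\Pi$ of rank 4&$\Sp(4)_A$&$A_2\otimes\C[z^5]$&no\\
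$\cT_\emptyset$&$v\neq0$&$\Spin(7)$, $\Sp(4)_B$, $\SU(4)$&---&yes
\end{tabular}
\medskip
\caption{The four twisted IKKT models.}
\label{tab:main}
\end{table}

The closure relations among the seven orbits in~\cite[Fig.~1]{HP2} reduce to the chain $\cT_0\to\cT_1\to\cT_2\to\cT_\emptyset$. At finite $N$ our equivalences preserve both the antibracket and the measure. They therefore commute with the BV Laplacian $\Delta$ and also identify the quantum differentials $D_Q+\hbar\Delta$. They do not preserve Hermiticity, and we make no statement about integration contours.

\section{A survey of backgrounds and operators}\label{sec:survey}

We now apply the normal form. The backgrounds of $\cT_\emptyset$ were found in~\S\ref{sec:impure}, so until~\S\ref{sec:bfss} we take $\edyn=1$ and write $W=W_\Pi$. The fields in $K$ are pure gauge and add an acyclic summand to the fluctuations.

\subsection{Backgrounds as modules}\label{sec:modules}
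Let $M$ be a $\Z_2$-graded vector space of any dimension. Ordinary matrices correspond to purely even $M$, and an odd part describes ghost branes. By~\eqref{eq:nf}, a background in $\End M$ is an odd element
\begin{equation}
\alpha\in\Lambda\otimes\End M,\qquad\alpha^2=\Pi .
\end{equation}
The open strings between two backgrounds are the off-diagonal fluctuations around their direct sum. They form the complex
\begin{equation}\label{eq:open}
\Lambda\otimes\Hom(M,M'),\qquad f\mapsto\alpha'f-(-1)^{|f|}f\alpha ,
\end{equation}
and interact by composition. Backgrounds are thus the objects of a dg category.

\emph{This dg category is quasi-equivalent to the $\Z_2$-graded derived category of $W$-modules.}

Given~\eqref{eq:nf}, this is an instance of non-homogeneous Koszul duality~\cite{Pos,Floystad}. We include the argument for the form we need. Let $\theta_i$ act on $\wedge^\bullet\C^5$ by contraction, and let $r^i$ be right multiplication by $z^i$ on $W$. To a background we associate
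\begin{equation}
P_\alpha=W\otimes\wedge^\bullet\C^5\otimes M,\qquad\delta=\alpha-r^i\theta_i .
\end{equation}
The two terms of $\delta$ anticommute and square to $\Pi$ and $-\Pi$. So $P_\alpha$ is a complex of left $W$-modules.

Filter $P_\alpha$ by the sum of the polynomial degree in $W$ and the exterior degree. The associated graded complex is the Koszul complex of the polynomial ring tensored with $(M,\alpha_0)$. Hence the inclusion
\begin{equation}\label{eq:incl}
(M,\alpha_0)\longrightarrow P_\alpha
\end{equation}
is a quasi-isomorphism of complexes of vector spaces. The filtration by exterior degree alone is finite, with free quotients $W\otimes\wedge^k\C^5\otimes(M,\alpha_0)$. So $\Hom_W(P_\alpha,-)$ preserves acyclic complexes and computes $\RHom_W$.

The action of $\Lambda$ maps~\eqref{eq:open} to $\Hom_W(P_\alpha,P_{\alpha'})$. This map respects composition. It respects differentials because $r^i\theta_i$ graded commutes with its image. Filter the source by $\theta$-degree, and the target by vanishing on exterior degree less than $k$. On graded pieces the map is
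\[
\Hom(\wedge^k\C^5\otimes M,M')\longrightarrow\Hom(\wedge^k\C^5\otimes M,P_{\alpha'}),
\]
which is a quasi-isomorphism by~\eqref{eq:incl}. Thus $\alpha\mapsto P_\alpha$ is quasi-fully faithful.

Finally, any complex $(M,c)$ of $W$-modules gives a background $\alpha=c+\theta_iz^i$. Multiplication $W\otimes M\to M$, extended by zero, is a $W$-linear chain map $P_\alpha\to M$. It is left inverse to~\eqref{eq:incl} and hence a quasi-isomorphism. This completes the proof.

For ordinary matrices the description is more concrete. The component $\alpha_1$ makes $M$ a $W$-module. The argument above, graded by $\theta$-degree, shows that $[\alpha_1,-]$ has cohomology $\Ext^\bullet_W(M,M)$. The only other equation is $[\alpha_1,\alpha_3]=0$. Gauge transformations act by conjugation with even invertible elements of $\Lambda\otimes\End M$. Conjugation by $\exp(\beta_2+\beta_4)$ adds $[\beta_2,\alpha_1]$ to $\alpha_3$. If this vanishes, it adds $[\beta_2,\alpha_3]+[\beta_4,\alpha_1]$ to $\alpha_5$. Up to automorphisms of $M$, a gauge class is therefore specified by
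\begin{equation}
\text{a $W$-module }M,\qquad[\alpha_3]\in\Ext^3_W(M,M),\qquad[\alpha_5]\in\frac{\Ext^5_W(M,M)}{[\alpha_3,\Ext^2_W(M,M)]},
\end{equation}
where the last class is defined once a representative $\alpha_3$ is fixed. For $\alpha_3=\alpha_5=0$, the worldvolume theory with its interactions is the dg algebra $\RHom_W(M,M)$.

\subsection{Hermitian backgrounds and curved branes}
Consider now, in the original variables, backgrounds in which only the $X^I$ are non-zero and these are Hermitian. By~\eqref{eq:theta1}, the equation $D_Q\psi=0$ reads
\begin{equation}\label{eq:herm}
[Z^i,Z^j]=\Pi^{ij},\qquad\sum_i[Z^i,Z^{i\dagger}]=2\ekin^{(0)} .
\end{equation}
These are the non-commutative Hermitian Yang--Mills equations.

As usual, the equations of motion follow. Put $E_I=[X^J,[X_I,X_J]]$. Evaluating $D_Q^2\psi^*=0$ on a solution of~\eqref{eq:herm} gives $E_I\Gamma^I\edyn=0$, so $E\in L\otimes\cA$. Since $E$ is Hermitian and $L\cap\bar L=0$, it vanishes. Thus~\eqref{eq:herm} is the full set of conditions.

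The worldvolume theory depends only on the module defined by the first equation. The second equation is absorbed into the new coordinate $\chi^*$ in~\eqref{eq:shift}. This is the BV form of the familiar statement that a Fayet--Iliopoulos parameter is $Q$-exact. It explains why the two holomorphic orbits give one theory, although their Hermitian solutions differ.

\subsubsection{The Lagrangian catenoid}
Take $\ekin=-e^\vee_{12}$, so that $\Pi=\theta_1\theta_2$. Fix $\lambda\in\C\setminus\R$, and let $M_\lambda$ be the algebraic span of orthonormal vectors $u_n$, $n\in\Z$. Put $Z^3=Z^4=Z^5=0$ and
\begin{equation}
Z^1u_n=|n+\lambda|^{1/2}\,u_{n+1},\qquad Z^2u_{n+1}=-\frac{n+\lambda}{|n+\lambda|^{1/2}}\,u_n .
\end{equation}
Then $[Z^1,Z^2]=1$, and
\begin{equation}
[Z^1,Z^{1\dagger}]u_n=-[Z^2,Z^{2\dagger}]u_n=\big(|n-1+\lambda|-|n+\lambda|\big)u_n .
\end{equation}
So~\eqref{eq:herm} holds, with commutators that are not central. Up to a hyperk\"ahler rotation this is the quantum hyperbola of~\cite{CT,AHK}. It quantizes the cylinder $|z_1|=|z_2|$, $\operatorname{Im}z_1z_2=-\operatorname{Im}\lambda$.

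We can now compute its worldvolume theory. The vector $u_0$ generates $M_\lambda$ and is killed by $p=z^2z^1+\lambda$. The quotient $A_1/A_1p$ is spanned by the powers of $z^1$ and of $z^2$, which map to a basis of $M_\lambda$. Hence $M_\lambda=A_1/A_1p$, and $\Ext_{A_1}^\bullet(M_\lambda,M_\lambda)$ consists of the kernel and cokernel of $p$ on $M_\lambda$. Since $pu_n=-nu_n$, it is $\C$ in degrees zero and one.

For degree reasons, a unital dg algebra with this cohomology has no higher products. It is therefore quasi-isomorphic to the de Rham algebra of the circle. A stack of $k$ such branes carries the theory
\begin{equation}
\Omega^\bullet(S^1\times\R)\otimes\C[\theta_3,\theta_4,\theta_5]\otimes\mathfrak{gl}_k .
\end{equation}
For the flat brane $\C[x]=A_1/A_1\partial_x$ the same computation gives $\Ext^\bullet=\C$, which recovers the factor $\Omega^\bullet(\R^2)$ found in~\cite{HP2}.

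\subsubsection{BF theory on other four-manifolds}
For $\ekin=-e^\vee_{12}-e^\vee_{34}$, the module $M_\lambda\otimes M_{\lambda'}\otimes\C^k$ with $Z^5=0$ again solves~\eqref{eq:herm}. Tensoring the two resolutions gives
\begin{equation}
\Omega^\bullet(T^2\times\R^2)\otimes\C[\theta_5]\otimes\mathfrak{gl}_k ,
\end{equation}
the BV complex of four-dimensional BF theory on $T^2\times\R^2$.

Without the Hermiticity condition there are many more examples. Let $U\subset\C^2$ be the complement of a plane curve $f=0$. Let $A_2$ act on $M=\C[x_1,x_2,f^{-1}]$ by differential operators, with $Z^5=0$. Pushforward of $D$-modules along an open embedding is fully faithful, and the derived endomorphisms of the $D$-module $\mathcal O_U$ form the de Rham complex~\cite{HTT}. So $\RHom_{A_2}(M,M)\simeq\Omega^\bullet(U)$, and $M\otimes\C^k$ carries BF theory on the real four-manifold $U$. We do not claim that these backgrounds have Hermitian representatives.

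\subsection{Single-trace operators}
The closed string sector is read off from the cohomology of $D_Q$ on cyclic words. For $\cT_0$ this was matched with BCOV theory in~\cite{HP1}. We compute it for all $\cT_r$, without choosing a background. We divide by the subcomplex of words in $c$ alone, including $\tr1$.

In the normal form, $[D_Q,h]$ counts the letters from $K$, so words containing such letters drop out. On cyclic words $D_Q$ acts in the same way as $D_Q+[c,-]$. This derivation sends $c$ to $c^2$ and preserves the free algebra $R$ on the components of $\alpha_1,\dots,\alpha_5$.

Give $\alpha_k$ homological degree $k-1$ for $k\geq1$, give $c$ degree zero, and filter by this degree. The leading differential is $c\mapsto c^2$, whose cohomology on the algebra generated by $c$ is $\C$. Applying this to each gap between letters of $R$ removes the words that contain $c$. We are left with $R/(\C+[R,R])$.

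The dg algebra $R$ is a free resolution of $W$. Indeed $H_0(R)=W$, and the associated graded for the weight filtration is the cobar resolution of the polynomial ring. By a theorem of Feigin and Tsygan~\cite{FT}, for any free resolution $R$ of an algebra $W$ in characteristic zero, $R/(\C+[R,R])$ computes the reduced cyclic homology $\rHC_\bullet(W)$.

The Hochschild homology of $A_r$ is one-dimensional and lies in degree $2r$~\cite{FFS}. The K\"unneth theorem for mixed complexes~\cite{Kassel} then gives $HC_n(A_r\otimes P)\cong HC_{n-2r}(P)$, naturally in the algebra $P$. For a polynomial ring $P$, the de Rham differential identifies $\rHC_p(P)$ with the closed $(p+1)$-forms~\cite[\S3.2]{Loday}. Splitting off $A_r$ by evaluating the central variables at zero, we obtain
\begin{equation}\label{eq:closed}
\rHC_\bullet(W)\cong\rHC_\bullet(A_r)\ \oplus\bigoplus_{p=0}^{4-2r}\Omega^{p+1}_{\mathrm{cl}}(\C^{5-2r}),
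\end{equation}
where the $p$-th summand lies in homological degree $p+2r$.

The first term does not involve the central coordinates. Using the volume form, the rest becomes the space of divergence-free polynomial polyvector fields of degree less than $5-2r$ on $\C^{5-2r}$. Up to constant modes, this is the field content expected of the mixed A/B model on $\R^{4r}\times\C^{5-2r}$~\cite{CL,HP2}. Equation~\eqref{eq:closed} is an isomorphism of graded vector spaces; we have not compared the brackets.

\subsection{The BFSS model}\label{sec:bfss}
Fix a unit vector $e\in V$. The BFSS model is obtained by letting all fields depend on a time $t$ and replacing $X$ by $e\,\partial_t+X$. Equivalences are now invertible local field redefinitions, which may depend on $t$. In light-cone variables, the square-zero condition of the eleven-dimensional supersymmetry algebra is
\begin{equation}\label{eq:11d}
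e\cdot v=0,\qquad\Gamma(\edyn,\ekin)\in\C e,\qquad e\cdot\Gamma(\ekin,\ekin)=0 .
\end{equation}
The first equation ensures that $\partial_t$ enters $D_Q$ only through commutators. We again assume $\edyn\ne0$.

A Galilean boost $X\mapsto X+tw$ with $w\perp e$ changes $\Theta$ by $e\wedge w$. It therefore acts on supercharges by
\begin{equation}\label{eq:boost}
\ekin\mapsto\ekin+(e\wedge w)\cdot\edyn ,
\end{equation}
which is a null rotation in eleven dimensions. By equivariance of $\Gamma$, it changes $\Gamma(\edyn,\ekin)$ by a non-zero multiple of $(w\cdot v)e$. For impure $\edyn$ we can thus boost to a frame in which $\Gamma(\edyn,\ekin)=0$.\footnote{In other frames $D_Q^2$ is a central gauge transformation with parameter linear in $t$. It is cancelled by a multiple of $t$ in $D_Qc$, which the same boost removes.} For pure $\edyn$ this vector is null, so it vanishes by~\eqref{eq:11d}. In both cases we may assume that $Q$ is square-zero in the sense of~\S\ref{sec:model}.

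The transformation of~\S\ref{sec:decouple} fixes $X$. By degree, $X$ enters the other new coordinates only through commutators. The transformation is therefore local, and so is its inverse. The replacement of $X$ sends $\alpha$ to $\tau\partial_t+\alpha$, where $\tau=e^i\theta_i$ and the $e^i$ are the components of $e$ along the $Z^i$. We have $\tau\neq0$ because $e$ is not null, and $\partial_v\tau=e\cdot v=0$. The normal form becomes
\begin{equation}
D_Q\alpha=-\tau\,\partial_t\alpha-\alpha^2+\partial_v\alpha+\Pi .
\end{equation}

If $v\neq0$, the substitution $\tilde B=B-\tau\partial_tA-A^2+\Pi$ turns the theory into trivial pairs, as in~\S\ref{sec:impure}. If $v=0$, choose a basis with $\tau=\theta_5$ and write $\Pi=\Pi'+\tau\sigma$, with $\Pi'$ and $\sigma$ independent of $\theta_5$. Substituting $\alpha+t\sigma$ for $\alpha$ removes $\tau\sigma$. In this case $\ekin$ has no four-form part, so the last equation in~\eqref{eq:11d} reads $\tau\Pi^2=0$. Hence $\Pi'$ has rank zero or two.

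\emph{The BFSS model therefore has exactly three twists with $\edyn\neq0$:}
\begin{itemize}
\item[---] the minimal twist $\Omega^\bullet(\R)\otimes\C[\theta_1,\dots,\theta_4]\otimes\mathfrak{gl}_N$ of~\cite{HP1};
\item[---] its deformation by the curvature $\theta_1\theta_2$;
\item[---] the contractible theory.
\end{itemize}
They are inequivalent for the reasons given in~\S\ref{sec:ineq}. The second requires $[Z^1,Z^2]=1$ and has no background at finite $N$. The first and third have backgrounds at $N=1$, with different fluctuation cohomology.

We finish by comparing with eleven dimensions, where the non-zero square-zero supercharges form two orbits (see~\cite{H2}). The minimal orbit consists of the spinors with a five-dimensional annihilator, and the other orbit is called maximal.

For $\edyn=1$, the map $w\mapsto(e\wedge w)\cdot\edyn$ on $e^\perp$ has the four-dimensional kernel $L\cap e^\perp$. Its image lies in the five-dimensional space $\C\oplus\tau\Lambda^1$ and so fills it. Hence the supercharges giving the first theory are exactly the boosts of $(\edyn,0)$ with $\edyn$ pure. These are minimal, since $(1,0)$ is annihilated by $L\cap e^\perp$ and by one light-cone direction.

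Conversely, let $Q$ be minimal with annihilator $L_Q$, and let $n$ be the light-cone direction fixed by boosts. The condition $\edyn\neq0$ says that $n\notin L_Q$. Since $L_Q$ is maximal isotropic, it contains a null vector not orthogonal to $n$. A boost moves this vector to the other light-cone direction, and then $\ekin=0$. Four transverse directions now annihilate $\edyn$. An impure spinor has a one-dimensional annihilator, so $\edyn$ is pure.

The minimal twist of eleven-dimensional supergravity thus corresponds to a single twist of the BFSS model. The maximal twist corresponds to two: the contractible theory, and the curved theory that exists only at infinite $N$.

\end{document}
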